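\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\Cat}{\ensuremath{\textnormal{Cat}}}
\newcommand{\twocat}{\ensuremath{\textnormal{2-Cat}}}
\newcommand{\rev}{\mathrm{rev}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{conv}[equation]{Convention}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{The biclosed monoidal structures on 2-Cat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the biclosed monoidal structures on the category of 2-categories and 2-functors, answering a question of Bourke and Gurski. They are the three Gray tensor products, the cartesian product and three variants of it, and a proper class of structures indexed by explicit combinatorial data. It follows that the Gray tensor product is the only one, other than the cartesian product, whose comparison with the cartesian product is locally full and faithful, and that exactly three are compatible with Lack's model structure. The main technical tool is a description of the two-object intervals in $\Cat$.
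\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Five biclosed monoidal structures on the category $\twocat$ of small 2-categories and 2-functors are classical: the cartesian product $\times$, the funny tensor product $\star$, and the lax, oplax and pseudo versions of the Gray tensor product \cite{Gray74,Gray76}. Each corresponds to a notion of transformation between 2-functors. Bourke and Gurski \cite{BGfact}, developing an observation of Lack, constructed the pseudo version by factoring the canonical comparison as
\[
A\star B \xrightarrow{\ P\ } A\otimes B \xrightarrow{\ Q\ } A\times B .
\]
Their main theorem says that here $P$ is an isomorphism on underlying categories, that $Q$ is locally full and faithful, and that $\otimes$ carries a unique closed symmetric monoidal structure compatible with these maps.

In fact every biclosed monoidal structure on $\twocat$ factors this comparison, and one would like to know all that occur. One dimension lower, Foltz, Lair and Kelly \cite{FLK} proved that $\Cat$ has only $\star$ and $\times$. In Section 3 of \cite{BGcocat}, Bourke and Gurski raise the question of whether the five classical structures exhaust those on $\twocat$. They also identify the difficulty. The method of \cite{FLK} enumerates cocontinuous bifunctors with unit, and on $\twocat$ such a bifunctor need not underlie a monoidal structure.

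In this paper we give the complete list (Theorem~\ref{thm:main}). Up to isomorphism, and without repetition, it consists of
\begin{itemize}
\item[(a)] one structure for each isomorphism class of \emph{E-systems}, where an E-system is a set of 2-cells filling a square, in either direction, together with a record of which are one-sided inverses of which;
\item[(b)] the lax, oplax and pseudo Gray tensor products; and
\item[(c)] four structures whose underlying categories are cartesian products.
\end{itemize}
The funny tensor product comes from the empty E-system, and the cartesian product is one of the four in (c). So there is a proper class of structures, and even of symmetric ones. The new examples exist because a transformation can be required to respect 1-cells without being required to respect 2-cells. Once any such requirement on 2-cells is made, associativity leaves only finitely many possibilities.

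The classification sharpens the theorem of \cite{BGfact} to a characterisation among all biclosed structures. If $Q$ is locally full and faithful then $\otimes$ is the cartesian or the pseudo Gray tensor product, with no assumption on $P$ or on symmetry. We also determine all braidings, and show that the Gray tensor products are the only structures making Lack's model category monoidal.

The paper has three sections. The first, which involves no 2-categories, describes the intervals in $\Cat$ with two objects. Both the notion of E-system and the word-counting argument used there are adapted from Bergman's description of the representable endofunctors of the category of monoids \cite[Chapter 10]{Bergman}. The second section constructs all of the tensor products at once. The third proves that there are no others. It begins with the cocategory method of \cite{FLK}, as presented in \cite{BGcocat}, and then brings in associativity by mapping a tensor cube onto a square in two ways.

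\section{Intervals and E-systems}

Let $H$ be a category with chosen objects $u$ and $v$. We write $H\vee H$ for the pushout of a left and a right copy of $H$ in which $v$ of the left copy is identified with $u$ of the right copy. The two images of an object or arrow $h$ are written $h^L$ and $h^R$. In $H\vee H\vee H$ we write $h^{(1)},h^{(2)},h^{(3)}$.

\begin{Defi}
An \emph{interval} is a category $H$ with objects $u,v$, possibly equal, and a functor $\Delta:H\to H\vee H$ with $\Delta u=u^L$ and $\Delta v=v^R$, such that
\begin{itemize}
\item $(\Delta\vee 1)\Delta=(1\vee\Delta)\Delta$, and
\item $\Delta$ is a section of each of the two functors $H\vee H\to H$ which collapse one copy to a point and are the identity on the other.
\end{itemize}
We call these the coassociativity and counit laws. An isomorphism of intervals is an isomorphism of categories respecting $u$, $v$ and $\Delta$.
\end{Defi}

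Thus an interval is a cocategory in $\Cat$ whose object of co-objects is terminal, called a strict interval in \cite{Warren}. The terminal category $1$ is an interval with $u=v$.

\begin{Defi}
An \emph{E-system} is a set $E=E^+\sqcup E^-$ together with a relation $\mathcal R\subseteq (E^+\times E^-)\cup(E^-\times E^+)$ such that
\[
(z,z')\in\mathcal R\ \text{ and }\ (z',z'')\in\mathcal R\quad\text{imply}\quad z=z''.
\]
The interval $H_E$ has two objects $u\neq v$. It is generated by arrows $x:u\to v$ for $x\in E^+$ and $y:v\to u$ for $y\in E^-$, subject to $zz'=1$ for $(z,z')\in \mathcal R$, and
\[
\Delta x=x^Rx^L,\qquad \Delta y=y^Ly^R .
\]
\end{Defi}

The functor $\Delta$ is well defined: if $xy=1$ then $x^Rx^Ly^Ly^R=x^Ry^R=1$, and similarly if $yx=1$. The interval axioms are clear on generators.

\begin{example}\label{ex:gray}
There are three \emph{Gray systems}. The first two have a single element, lying in $E^+$ or in $E^-$, and $H_E$ is then a single arrow $u\to v$ or $v\to u$. The third has $E^+=\{x\}$, $E^-=\{y\}$ and $\mathcal R=\{(x,y),(y,x)\}$, and $H_E$ is then the free isomorphism. In all three cases $H_E$ is a preorder.
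\end{example}

\begin{thm}\label{thm:intervals}
Every interval whose objects are precisely $u$ and $v$, with $u\ne v$, is isomorphic to $H_E$ for some E-system $E$. Isomorphisms of intervals $H_E\to H_{E'}$ correspond bijectively to isomorphisms of E-systems $E\to E'$.
\end{thm}

\begin{proof}
We use the usual normal form for a free product. Each arrow of $H\vee H$ or $H\vee H\vee H$ is uniquely a \emph{reduced word}: a composite of non-identity arrows of the copies, its \emph{letters}, in which adjacent letters come from different copies. By the counit law, an arrow $h$ is the composite of the left letters of $\Delta h$, and also of the right letters. In particular, if $h$ is not an identity then the number $\lambda(h)$ of left letters of $\Delta h$ is positive.

Let $E^+$ be the set of non-identity arrows $x$ with $\Delta x=x^Rx^L$, and $E^-$ the set of those $y$ with $\Delta y=y^Ly^R$. We call these arrows \emph{primitive}. Composability forces $x:u\to v$ and $y:v\to u$.

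We first show that the primitives generate $H$. The reduced word for $(\Delta\vee1)\Delta h$ is obtained from that for $\Delta h$ by replacing each left letter $\ell$ by $\Delta\ell$ and placing the right letters in the third copy; no cancellation can occur. The same holds for $(1\vee\Delta)\Delta h$ with the roles exchanged. Counting letters from the first copy gives
\[
\sum_{\ell}\lambda(\ell)=\lambda(h),
\]
where the sum is over the $\lambda(h)$ left letters of $\Delta h$. Hence each of these has $\lambda(\ell)=1$, so that $\Delta\ell=r^R\ell^Ls^R$ and $\ell=rs$, where one of the letters $r,s$ may be absent. Coassociativity at $\ell$ is the equality of reduced words
\[
r^{(3)}r^{(2)}\ell^{(1)}s^{(2)}s^{(3)}=(\Delta r)^{(2,3)}\,\ell^{(1)}\,(\Delta s)^{(2,3)} .
\]
So $r\in E^+$ and $s\in E^-$ when they are present, and $h$ is a composite of primitives.

Let $\mathcal R$ consist of the pairs of primitives whose composite is an identity. This makes $E$ an E-system, since $zz'=1$ and $z'z''=1$ give $z=zz'z''=z''$. We obtain a full functor $H_E\to H$ which respects $\Delta$. Consider a composable word $z_1\cdots z_n$ in $E$, with $n\geq1$ and no adjacent pair in $\mathcal R$. Its signs alternate, so the reduced word for $\Delta(z_1\cdots z_n)$ has the $n+1$ letters
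\begin{equation}\label{eq:letters}
z_1,\quad z_1z_2,\quad z_2z_3,\quad\ldots,\quad z_{n-1}z_n,\quad z_n .
\end{equation}
Therefore the composite $z_1\cdots z_n$ in $H$ is not an identity, and it determines $n$, $z_1$ and each $z_iz_{i+1}$. By the case $n=2$, the arrow $z_iz_{i+1}$ determines $z_{i+1}$. So distinct such words have distinct composites, and $H_E\to H$ is an isomorphism.

Finally let $E$ be any E-system. Cancellation of pairs in $\mathcal R$ is terminating, and is confluent by the axiom for an E-system. The arrows of $H_E$ are therefore exactly the composable words with no adjacent pair in $\mathcal R$. By \eqref{eq:letters} the primitives of $H_E$ are its generators, and $zz'=1$ just when $(z,z')\in\mathcal R$. Thus $E$ is recovered from $H_E$, which gives the last assertion.
\end{proof}

\section{A family of tensor products}

\begin{conv}
We view categories as locally discrete 2-categories, and write $[n]$ for the ordinal $0<\cdots<n$. For a category $X$, the 2-category $\Sigma X$ has objects $0$ and $1$, hom-category $X$ from $0$ to $1$, and no other non-identity cells. So $[1]=\Sigma 1$, and $D=\Sigma[1]$ is the free 2-cell. Horizontal composition is written in diagrammatic order with a semicolon. Composition inside a hom-category is written by juxtaposition in the usual order.
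\end{conv}

A 2-functor $F:A\star B\to C$ out of the funny tensor product consists of 2-functors $F(a,-):B\to C$ and $F(-,b):A\to C$ which agree on objects. Given $f:a\to a'$ and $g:b\to b'$, the two paths around the resulting square in $A\star B$ are
\[
u(f,g)=(f,b);(a',g)\qquad\text{and}\qquad v(f,g)=(a,g);(f,b') .
\]
The same formulae apply to 2-cells, making $u$ and $v$ into functors defined on $A(a,a')\times B(b,b')$. Our tensor products are obtained by filling each such square with an interval.

\begin{Defi}\label{def:type}
A \emph{type} is a pair $\tau=(H,S)$, where $H$ is an interval and $S\subseteq\{1,2\}$, of one of the following kinds:
\begin{itemize}
\item[(a)] $H=H_E$ for any E-system $E$, and $S=\emptyset$;
\item[(b)] $H=H_E$ for a Gray system $E$, and $S=\{1,2\}$;
\item[(c)] $H=1$, and $S$ is arbitrary.
\end{itemize}
An isomorphism of types is an isomorphism of intervals between types with the same $S$. The \emph{reverse} type $\tau^{\rev}$ is obtained by exchanging $u$ with $v$, the left copy with the right, and $1$ with $2$. On E-systems this exchanges $E^+$ and $E^-$.
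\end{Defi}

\begin{Defi}\label{def:map}
A \emph{$\tau$-map} $(A,B)\to C$ consists of a 2-functor $F:A\star B\to C$ and, for all $f:a\to a'$ and $g:b\to b'$, a functor
\[
F_{f,g}:H\to C(F(a,b),F(a',b'))
\]
sending $u$ to $Fu(f,g)$ and $v$ to $Fv(f,g)$, subject to three axioms.
\begin{itemize}
\item[(M1)] If $f$ or $g$ is an identity then $F_{f,g}$ is constant.
\item[(M2)] The functor $F_{f;f',g}$ is $\Delta$ followed by the functor out of $H\vee H$ given by the whiskerings of $F_{f',g}$ on the left copy and $F_{f,g}$ on the right. Likewise $F_{f,g;g'}$ is obtained from $F_{f,g}$ on the left copy and $F_{f,g'}$ on the right.
\item[(M3)] If $1\in S$ then, for each 2-cell $\alpha:f\Rightarrow f'$, the cells $Fu(\alpha,g)$ and $Fv(\alpha,g)$ are the components at $u$ and $v$ of a natural transformation $F_{f,g}\Rightarrow F_{f',g}$. If $2\in S$ then the same holds for 2-cells in the second variable.
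\end{itemize}
We write $A\otimes_\tau B$ for the 2-category receiving the universal $\tau$-map from $(A,B)$. It exists, since the definition amounts to a presentation of it by generators and relations.
\end{Defi}

When $H=H_E$, the functor $F_{f,g}$ is a family of 2-cells $z_{f,g}$, for $z\in E$, satisfying the relations $\mathcal R$. Axiom (M2) then says that the cell $z$ in a rectangle is the pasting of the cells $z$ in its two squares. When $H=1$, the existence of $F_{f,g}$ says that $Fu(f,g)=Fv(f,g)$, and (M3) extends this equation to 2-cells in the variables belonging to $S$.

\begin{example}
The empty E-system gives $\star$, and $(1,\{1,2\})$ gives $\times$. For the types of kind (b) we have written down the usual presentations of the lax, oplax and pseudo Gray tensor products. In the product of type $(1,\emptyset)$, the 1-cells of $A$ commute with the 1-cells of $B$, and nothing further is imposed.
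\end{example}

It is immediate that $\otimes_\tau$ is a bifunctor, that $A\otimes_\tau B\cong B\otimes_{\tau^{\rev}}A$, and, by (M1), that $1\otimes_\tau A\cong A\cong A\otimes_\tau 1$.

\begin{prop}\label{prop:closed}
The functors $-\otimes_\tau B$ and $A\otimes_\tau-$ have right adjoints.
\end{prop}

\begin{proof}
By reversal it is enough to treat the first. Define $[B,C]_\tau$ to have as objects the 2-functors $B\to C$, as 1-cells the $\tau$-maps $([1],B)\to C$, and as 2-cells the $\tau$-maps $(D,B)\to C$. A 1-cell $\eta:F\to G$ thus consists of components $\eta_b:Fb\to Gb$ and of functors $\eta_g$ out of $H$, compatible with identities and composition in $g$, and natural in $g$ if $2\in S$. A 2-cell is a family of 2-cells $\Gamma_b:\eta_b\Rightarrow\eta'_b$. This family is arbitrary if $1\notin S$, and must satisfy the modification axiom (M3) if $1\in S$.

Compose 1-cells by composing their components and pasting the functors $\eta_g$ by means of $\Delta$, as in (M2). The composite is again compatible with composition in $g$. Indeed for $H=1$ there is nothing to check, while for a generator $z$ of $H_E$ this says that the two ways of pasting a $2\times2$ grid of cells $z$ agree, which is the interchange law in $C$. The naturality squares of (M3) paste, so (M3) is preserved too. This composition is associative and unital by the interval axioms. Both compositions of 2-cells are defined componentwise, and they preserve the modification axiom, again by pasting. So $[B,C]_\tau$ is a 2-category.

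A 2-functor $A\to[B,C]_\tau$ now has exactly the data of a $\tau$-map $(A,B)\to C$. Its preservation of identities and composition of 1-cells gives (M1) and (M2) in the first variable, and the other axioms are built into the cells of $[B,C]_\tau$.
\end{proof}

\begin{nota}
For any bifunctor $\otimes$ with unit $1$, objects $a,b,c$ determine 2-functors from $B\otimes C$, $A\otimes C$ and $A\otimes B$ into either bracketing of $A\otimes B\otimes C$. We call these the \emph{faces}.
\end{nota}

\begin{lem}\label{lem:triple}
A 2-functor out of either $(A\otimes_\tau B)\otimes_\tau C$ or $A\otimes_\tau(B\otimes_\tau C)$, with values in $Z$, is determined by its restrictions to the faces. A family of $\tau$-maps
\[
(B,C)\to Z,\qquad (A,C)\to Z,\qquad (A,B)\to Z,
\]
indexed by the objects of $A$, $B$ and $C$ respectively, arises in this way just when the following conditions hold.
\begin{itemize}
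\item The maps agree on the copies of $A$, $B$ and $C$ that they share.
\item If $\tau$ is of kind \textup{(b)}, they satisfy the \emph{cube equation}: for $z\in E$ and 1-cells $f,g,h$ of $A,B,C$, the two pastings of the cells $z$ on three faces of the resulting cube, between the path in the order $f,g,h$ and the path in the order $h,g,f$, agree.
\end{itemize}
\end{lem}

\begin{proof}
A 2-functor out of the first bracketing is a $\tau$-map $F:(A,B)\to[C,Z]_\tau$. Its underlying 2-functor on $A\star B$ amounts to the first two families. Evaluating $F$ at the objects of $C$ gives the third. Equations between parallel 2-cells of $[C,Z]_\tau$ can be checked on components, so it remains only to ask when the third family defines cells of $[C,Z]_\tau$.

In kind (a) it always does, as 2-cells are arbitrary families. In kind (c) we need the equation $Fu(f,g)=Fv(f,g)$, and this holds because 1-cells are then determined by their components. In kind (b) we need each $z_{f,g}$ to be a modification. Its modification axiom at $h$, with respect to the generator $z$, is the cube equation. For the third Gray system the remaining instances follow by taking inverses.

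The resulting description is invariant under reversal, so it applies to the second bracketing as well.
\end{proof}

\begin{prop}\label{prop:monoidal}
For every type $\tau$, the bifunctor $\otimes_\tau$ is part of a biclosed monoidal structure on $\twocat$ with unit $1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:triple} there is a unique isomorphism between the two bracketings which commutes with the faces, and by uniqueness it is natural. Commuting with the faces means that it is the identity, modulo unit constraints, whenever one variable is $1$. This gives the triangle axiom.

Applying Lemma~\ref{lem:triple} twice, a 2-functor out of a fourfold product is determined by its restrictions to the twofold products obtained by fixing objects in two of the variables. By naturality it therefore suffices to verify the pentagon when two variables are $1$, and then all five of its arrows are identities.
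\end{proof}

\section{The classification}

Throughout this section $\otimes$ is an arbitrary biclosed monoidal structure on $\twocat$. It preserves colimits in each variable. An \emph{isomorphism} of monoidal structures means a strong monoidal structure on the identity functor. Whatever we prove about the first variable also holds for the second, by passing to the reverse structure $(A,B)\mapsto B\otimes A$.

We recall two facts from Section 2 of \cite{BGcocat}: the identity functor of $\twocat$ has only the identity endomorphism, and consequently the unit of $\otimes$ is $1$. We suppress the unit constraints, which are unique. Objects of $A$ and $B$, and the maps to $1$, then induce the natural factorisation
\[
A\star B\xrightarrow{\ P\ }A\otimes B\xrightarrow{\ Q\ }A\times B .
\]
By naturality and coherence, the associativity isomorphism commutes with the faces. Finally, $\twocat$ is the closure of $D$ under colimits. So a natural transformation between cocontinuous functors on $\twocat$ is invertible as soon as it is invertible at $D$.

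\subsection{Squares}

Write $\Sigma X\vee\Sigma X'$ for the pushout identifying the object $1$ of $\Sigma X$ with the object $0$ of $\Sigma X'$. The diagonal of $X$ gives a 2-functor $m:\Sigma X\to\Sigma X\vee\Sigma X$, and collapsing either copy of $\Sigma X$ gives a retraction of $m$. For $X=1$ this is the map $m:[1]\to[2]$ preserving endpoints.

\begin{lem}\label{lem:fibres}
Let $\mathcal C$ be $\Cat$ or $\twocat$, and let $G:\mathcal C\to\mathcal C$ be a cocontinuous functor with a natural transformation to the identity. Let $W=\Sigma X$, where $X=1$ if $\mathcal C=\Cat$. Then for $i=0,1$ the map $G(i):G1\to GW$ is an isomorphism onto the fibre $(GW)_i$ of $GW\to W\to[1]$ over $i$.
\end{lem}

\begin{proof}
We treat $i=0$, the other case being dual. The functor $\mathcal C/[2]\to\mathcal C$ taking the fibre over $0$ has a right adjoint. This adjoins objects $1$ and $2$, with terminal homs in the direction of $[2]$. The fibre of the pushout $G(W\vee W)=GW+_{G1}GW$ over $0$ is therefore the fibre $(GW)_0$ of the first copy, and $Gm$ sends $(GW)_0$ into it. Now apply $G$ to the retraction which collapses the first copy. We find that the inclusion $(GW)_0\to GW$ factors through $G(0)$. Since $G(0)$ is a split monomorphism landing in $(GW)_0$, the claim follows.
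\end{proof}

Apply this in each variable of $\Sigma X\otimes\Sigma Y$. This 2-category has four objects $(i,j)$, and its four edges are copies of $\Sigma X$ and $\Sigma Y$. The existence of $Q$ shows that there are no 1-cells going against the product order. The only unknown is therefore the diagonal hom-category
\[
T(X,Y)=(\Sigma X\otimes\Sigma Y)\bigl((0,0),(1,1)\bigr),
\]
together with the composition functors $u,v:X\times Y\to T(X,Y)$. Both are sections of the projection $T(X,Y)\to X\times Y$ induced by $Q$. We put
\[
H=T(1,1),
\]
with its two chosen objects $u$ and $v$.

\begin{lem}\label{lem:T}
The functor $T:\Cat\times\Cat\to\Cat$ is cocontinuous in each variable.
\end{lem}

\begin{proof}
Fix categories $Y$ and $K$. Let $K^\sharp$ be the square-shaped 2-category whose edge homs are the functor category $K^Y$ in the first direction and $Y$ in the second, whose diagonal hom is $K$, and whose two composition functors are evaluation. Functors $T(X,Y)\to K$ correspond, naturally in $X$, to 2-functors $\Sigma X\otimes\Sigma Y\to K^\sharp$ under $\{0,1\}\times\Sigma Y$. Now $\Sigma$ is cocontinuous as a functor to 2-categories under $\{0,1\}$. So $\Sigma(-)\otimes\Sigma Y$ is cocontinuous as a functor to 2-categories under $\{0,1\}\times\Sigma Y$, and $\Cat(T(-,Y),K)$ takes colimits to limits.
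\end{proof}

In particular Lemma~\ref{lem:fibres} applies to $T(-,Y)$, so the two fibres of $T([1],Y)\to[1]$ are copies of $T(1,Y)$. We write $\alpha$ for the non-identity arrow of $[1]$ when it occurs in the first variable of $T$, and $\beta$ when it occurs in the second.

The 2-category $\Sigma X\otimes(\Sigma Y\vee\Sigma Y')$ consists of two squares glued along an edge. Its only new hom-category, apart from the composite edges, is the one from $(0,0)$ to $(1,2)$. This is the pushout of
\begin{equation}\label{eq:row2}
T(X,Y)\times Y'\xleftarrow{\ v\times1\ }X\times Y\times Y'\xrightarrow{\ 1\times u\ }Y\times T(X,Y'),
\end{equation}
since the 2-category so described visibly has the required universal property. Likewise the hom-category from $(0,0)$ to $(2,1)$ in $(\Sigma X\vee\Sigma X')\otimes\Sigma Y$ is the pushout of
\begin{equation}\label{eq:row1}
X\times T(X',Y)\xleftarrow{\ 1\times v\ }X\times X'\times Y\xrightarrow{\ u\times1\ }T(X,Y)\times X' .
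\end{equation}
There are similar formulae for three squares in a row. When all the categories involved are $1$, both pushouts are $H\vee H$. So $m\otimes[1]$ and $[1]\otimes m$ induce interval structures $\Delta_1$ and $\Delta_2$ on $H$.

\begin{lem}\label{lem:generation}
The only objects of $H$ are $u$ and $v$. Every arrow of $T([1],Y)$ over $\alpha$ has the form $p\,\varepsilon(\alpha,\gamma)\,q$, where $\varepsilon\in\{u,v\}$, where $\gamma$ is an arrow of $Y$, and where $p$ and $q$ are arrows of the fibres.
\end{lem}

\begin{proof}
The 2-functor $\Sigma X\otimes m$ maps $T(X,Y)$ into the pushout \eqref{eq:row2} with $Y'=Y$. This map has two retractions, both over $X$. One sends the first summand into the image of $u$, and the other sends the second summand into the image of $v$.

The image of an object lies in one of the summands, and the corresponding retraction gives the first claim. For $X=[1]$, the image of an arrow over $\alpha$ is a composite of arrows from the two summands, exactly one of which lies over $\alpha$. The retraction corresponding to the summand of that arrow gives the second claim.
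\end{proof}

\begin{lem}\label{lem:EH}
We have $\Delta_1=\Delta_2$.
\end{lem}

\begin{proof}
This is a version of the Eckmann--Hilton argument. The 2-category $[2]\otimes[2]$ consists of four squares glued along edges, and we name each square by its initial corner. Define $\Theta:[2]\otimes[2]\to\Sigma(H\vee H)$ on objects by sending $(i,j)$ to $0$ if $i+j\leq1$ and to $1$ otherwise. On diagonal hom-categories let $\Theta$ be
\begin{itemize}
\item the inclusion of the left copy, on the square at $(1,0)$;
\item the inclusion of the right copy, on the square at $(0,1)$;
\item constant at $v^L=u^R$, on the square at $(0,0)$.
\end{itemize}
The square at $(1,1)$ is collapsed to the object $1$. These definitions agree on the shared edges.

By the counit law for $\Delta_1$, the 2-functor $\Theta(m\otimes[2])$ acts on the two squares of $[1]\otimes[2]$ by the left and right inclusions. Hence $\Theta(m\otimes m)$ acts on $H$ as $\Delta_2$. Factoring $m\otimes m$ in the other order shows that it also acts as $\Delta_1$.
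\end{proof}

From now on $H$ is an interval, with $\Delta=\Delta_1=\Delta_2$.

\subsection{Constraints from associativity}

The 2-cells of $[1]\otimes[1]$ can themselves be placed in the first variable of the tensor product, and this leads us to study $T(H,1)$. An object $w$ of $H$ induces a functor $\iota_w:H=T(1,1)\to T(H,1)$. For an arrow $\gamma$ of any category $X$, we abbreviate the arrows $u(\gamma,1)$ and $v(\gamma,1)$ of $T(X,1)$ to $\gamma^u$ and $\gamma^v$.

\begin{lem}\label{lem:cube}
There are functors $\varphi,\psi:T(H,1)\to H$ such that, for all arrows $h$ of $H$,
\[
\begin{array}{llll}
\varphi\iota_u(h)=h,\quad & \varphi\iota_v(h)=1_v,\quad & \varphi(h^u)=h,\quad & \varphi(h^v)=1_v,\\[2pt]
\psi\iota_u(h)=1_u, & \psi\iota_v(h)=h, & \psi(h^u)=1_u, & \psi(h^v)=h .
\end{array}
\]
\end{lem}

\begin{proof}
Let $c:[1]\otimes[1]\to\Sigma H$ send $(0,0)$ to $0$ and the other objects to $1$, and be the identity on the diagonal hom-category. It sends the edges out of $(0,0)$ in the first and second directions to $u$ and $v$ respectively. Let $M:[1]\otimes[1]\to[1]$ be $Q$ followed by the maximum function. Form the composite
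\[
\Phi:([1]\otimes[1])\otimes[1]\cong[1]\otimes([1]\otimes[1])\xrightarrow{\ [1]\otimes M\ }[1]\otimes[1]\xrightarrow{\ c\ }\Sigma H .
\]
Since the associativity isomorphism commutes with faces, we can read off $\Phi$ on the six faces of the cube, which we label by the two coordinates that vary. The three faces not containing the origin are collapsed to the object $1$. On the $12$-face and the $13$-face at the origin, $\Phi$ is $c$. On the diagonal hom-category of the $23$-face at the origin it is constant at $v$.

Restrict $\Phi$ along the inclusion $\Sigma H\to[1]\otimes[1]$ of the diagonal hom-category in the first variable, and let $\varphi$ be the resulting functor on $T(H,1)$. The 1-cell $u$ of $[1]\otimes[1]$ is a composite of two edges. Therefore $\varphi\iota_u$ is obtained by pasting, by means of $\Delta$, the $13$-face at the origin with the $23$-face away from it. By the counit law this is the identity of $H$. Similarly $\varphi\iota_v$ is obtained from the $23$-face at the origin and the $13$-face away from it, and so is constant at $v$.

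The cell $h^u$ is $h$ in the $12$-face at the origin, followed by a collapsed edge, so it is sent to $h$. The cell $h^v$ is the edge out of the origin in the third direction, followed by $h$ in the collapsed $12$-face, so it is sent to $1_v$.

For $\psi$ we use the minimum function, and replace $c$ by the 2-functor which sends $(1,1)$ to $1$ and the other objects to $0$. The faces not containing $(1,1,1)$ are now collapsed. Of those containing it, the $12$-face and the $13$-face give the identity of $H$, and the $23$-face gives the constant at $u$. The same calculation yields the second row.
\end{proof}

\begin{cor}\label{cor:H}
The interval $H$ is either $1$ or isomorphic to $H_E$ for an E-system $E$.
\end{cor}

\begin{proof}
If $u=v$ then $\iota_u=\iota_v$, so the identity functor of $H$ is constant and $H=1$. Otherwise apply Lemma~\ref{lem:generation} and Theorem~\ref{thm:intervals}.
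\end{proof}

By Lemma~\ref{lem:generation}, each arrow of $T([1],1)$ over $\alpha$ has an \emph{expression} $p\,\alpha^\varepsilon q$, where $p$ and $q$ are arrows of $H$ and $\varepsilon$ is one of the symbols $u,v$. We regard the symbol as part of the expression, even when $H=1$.

\begin{Defi}
The first variable is \emph{free} if each arrow over $\alpha$ has just one expression. Freeness of the second variable is defined in the same way using $T(1,[1])$. We let $S\subseteq\{1,2\}$ be the set of variables which are not free.
\end{Defi}

\begin{example}\label{ex:Ttau}
Write $T_\tau$ for the functor $T$ associated to $\otimes_\tau$, where $\tau=(H',S')$. The following facts can be read off from Definition~\ref{def:map}, because the only instances of (M2) involved are those with an identity, and these follow from (M1). The interval $T_\tau(1,1)$ is $H'$. If $1\notin S'$ then $T_\tau([1],1)$ is obtained from two copies of $H'$ by freely adjoining $\alpha^u$ and $\alpha^v$. If $1\in S'$ then it is $[1]\times H'$, and the first variable is not free. So the invariants $(H,S)$ of $\otimes_\tau$ are $\tau$ itself.

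If $S'=\{1,2\}$ then $T_\tau([1],[1])$ is a preorder. Indeed, (M3) lets us write each arrow as an arrow in the image of $u$ or $v$ followed by an arrow of $H'$, and $H'$ is a preorder.
\end{example}

\begin{prop}\label{prop:natural}
If $1\in S$ then $H$ is $1$ or comes from a Gray system, and the projections give an isomorphism $T([1],1)\cong[1]\times H$.
\end{prop}

\begin{proof}
If $H=1$ then $1\in S$ means that $\alpha^u=\alpha^v$, and we are done. So let $H=H_E$.

An arrow of $H$ is a functor $[1]\to H$, and so induces $T([1],1)\to T(H,1)$. Following this by $\varphi$ or $\psi$ gives functors $\varphi_h,\psi_h$ for each $h:u\to v$, and $\varphi_k,\psi_k$ for each $k:v\to u$, from $T([1],1)$ to $H$. By Lemma~\ref{lem:cube} their values are as follows.
\[
\begin{array}{c|cccc}
 & \varphi_h & \psi_h & \varphi_k & \psi_k\\ \hline
p\,\alpha^uq & hq & p & pk & q\\
p\,\alpha^vq & q & ph & p & kq
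\end{array}
\]

Suppose first that $p\,\alpha^uq=r\,\alpha^us$. If some $h$ exists then $\psi_h$ gives $p=r$. If none does, then $E^+$ is empty and the only arrow out of $u$ is the identity, so again $p=r$. In the same way $q=s$, using $\psi_k$. The same argument with $\varphi$ applies to two expressions with symbol $v$. Therefore two distinct expressions for a single arrow must have the form
\begin{equation}\label{eq:coincidence}
p\,\alpha^uq=r\,\alpha^vs ,
\end{equation}
and the table then shows that
\begin{equation}\label{eq:four}
hq=s,\quad p=rh,\quad pk=r,\quad q=ks\qquad\text{for all $h:u\to v$ and $k:v\to u$.}
\end{equation}

By hypothesis there is an equation \eqref{eq:coincidence}. We claim that there is one in which $p$ or $q$ is an identity, and also one in which $r$ or $s$ is an identity. By Lemma~\ref{lem:T}, the category $T([2],1)$ is the pushout of two copies of $T([1],1)$ along a fibre. Its arrows over $0\to2$ are therefore expressions $p'\alpha_2^\delta\,e\,\alpha_1^\varepsilon q'$, taken modulo the equivalence relation generated by replacing $p'\alpha_2^\delta e$ or $e\,\alpha_1^\varepsilon q'$ by another expression for the same arrow of $T([1],1)$. Applying $T(m,1)$ to \eqref{eq:coincidence} gives
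\[
p\,\alpha_2^u\,1_u\,\alpha_1^u\,q=r\,\alpha_2^v\,1_v\,\alpha_1^v\,s .
\]
The two sides are distinct expressions, so each admits a non-trivial replacement. This proves the claim.

Now use \eqref{eq:four}. If $q=1_u$ then $s:u\to v$, every $h$ equals $s$, and $ks=1_u$ for every $k$. If $p=1_u$ then $r:v\to u$, every $k$ equals $r$, and $rh=1_u$ for every $h$. In either case one of $H(u,v)$ and $H(v,u)$ is a singleton, and $kh=1_u$ for all $h$ and $k$. In the same way, an equation with $r$ or $s$ an identity gives $hk=1_v$ for all $h$ and $k$.

If one of the two hom-sets is empty, it follows that $E$ has a single element. If neither is, then every $h$ is inverse to every $k$, and $E$ is the third Gray system.

When $E=\{x\}$ with $x:u\to v$, the only pair of distinct parallel expressions is $x\alpha^u$ and $\alpha^vx$, so these are equal. The case $E=\{y\}$ is the same. For the third Gray system we may compose \eqref{eq:coincidence} with isomorphisms to obtain $x\alpha^u=\alpha^vx$. In each case $T([1],1)\cong[1]\times H$.
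\end{proof}

For 1-cells $f:[1]\to A$ and $g:[1]\to B$, the 2-functor $f\otimes g$ restricts to a functor from $H$ to a hom-category of $A\otimes B$. Together with $P$, these functors satisfy (M1) because $1$ is the unit. They satisfy (M2) by Lemma~\ref{lem:EH}, and (M3) for the variables in $S$ by Proposition~\ref{prop:natural}. So for each type $\tau=(H,S')$ with $S'\subseteq S$ we obtain a natural comparison
\[
\kappa:A\otimes_\tau B\to A\otimes B ,
\]
which is compatible with the unit constraints and is invertible at $([1],[1])$.

\begin{prop}\label{prop:type}
The pair $(H,S)$ is a type.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:H}, Proposition~\ref{prop:natural} and reversal, we need only exclude the case in which $H$ comes from a Gray system $E$ and $S=\{1\}$. In that case put $\tau=(H,\emptyset)$. As the second variable is free, $\kappa$ is invertible at $([1],D)$, and hence at $([1],B)$ for all $B$. We obtain an isomorphism
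\[
[1]\otimes_\tau([1]\otimes_\tau[1])\cong[1]\otimes([1]\otimes[1])\cong([1]\otimes[1])\otimes[1]
\]
which is compatible with the faces.

Let $Z$ have one object, one 1-cell, and the group $\mathbb Z/2$ of 2-cells. By Lemma~\ref{lem:triple} there is a 2-functor from the left-hand side to $Z$ which is trivial on five of the faces and, on the sixth, sends each element of $E$ to the generator of $\mathbb Z/2$.

On the right-hand side, however, (M3) holds in the first variable. Apply it to a generating 2-cell $z$ of $[1]\otimes[1]$ and take the naturality square at $z\in H$. This is the cube equation, in which the cell $z$ of each face occurs exactly once. Its image in $\mathbb Z/2$ reads $1=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:kappa}
For $\tau=(H,S)$ the comparison $\kappa$ is invertible.
\end{prop}

\begin{proof}
It suffices to show that $\kappa$ is invertible at $(D,D)$, that is, that
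\[
\kappa:T_\tau([1],[1])\to T([1],[1])
\]
is an isomorphism. By Example~\ref{ex:Ttau}, Proposition~\ref{prop:natural} and the definition of $S$, the corresponding functors for $T([1],1)$ and $T(1,[1])$ are isomorphisms. By Lemma~\ref{lem:fibres}, $\kappa$ is therefore bijective on objects, and on those arrows which lie over an identity in at least one variable. By Lemma~\ref{lem:generation} it is surjective on the remaining arrows, those over $(\alpha,\beta)$. It remains to prove that it is injective on these.

If $S=\{1,2\}$ this holds because the domain is a preorder. Otherwise we may assume, by reversal, that the second variable is free. Each arrow of $T(1,[1])$ over $\beta$ then has a unique expression, and we call the symbol $u$ or $v$ of that expression its \emph{side}. The side is unchanged by composition with arrows of $H$. Arrows over $\beta$ in $T([1],[1])$ and $T_\tau([1],[1])$ acquire a side by projection to $T(1,[1])$, and $\kappa$ preserves sides.

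Let $n$ and $n'$ be arrows over $(\alpha,\beta)$ with $\kappa n=\kappa n'$, and suppose that their common side is $v$. The idea is to whisker so that $\beta$ is moved into a square which does not contain $\alpha$. Let $j:D\to[1]\vee D$ pick out the generating 2-cell whiskered by the arrow of $[1]$. Collapsing $[1]$ gives a retraction of $j$. By \eqref{eq:row1}, the hom-category $G$ from $(0,0)$ to $(2,1)$ in $([1]\vee D)\otimes D$ is the pushout of
\[
T([1],[1])\xleftarrow{\ v\ }[1]\times[1]\xrightarrow{\ u\times1\ }T(1,[1])\times[1] .
\]
The same holds for the corresponding category $G_\tau$. The comparison $G_\tau\to G$ is $\kappa$ on the first summand and an isomorphism on the second.

An arrow of such a pushout is an equivalence class of composable strings of arrows from the two summands. The equivalence is generated by three moves: composing adjacent entries from the same summand, deleting an identity, and exchanging the two images of an arrow of $[1]\times[1]$. A string over $\beta$ has exactly one entry over $\beta$. Call the string \emph{good} if this entry belongs to the second summand and has side $v$. The moves and their inverses preserve goodness, because the arrows over $\beta$ which can be exchanged have side $u$ in the second summand.

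In a good string, all entries from the first summand lie in the two copies of $T([1],1)$, on which $\kappa$ is an isomorphism. So the comparison is a bijection between good strings for $G_\tau$ and for $G$, and it preserves and reflects the moves. Thus $G_\tau\to G$ is injective on the arrows represented by good strings.

By Lemma~\ref{lem:generation}, applied to the second variable of $\otimes_\tau$, each of $n$ and $n'$ is a composite of one arrow $v(f,\beta)$, where $f$ is an object of $[1]$, with arrows lying over identities in the second variable. The functor $j_*:T_\tau([1],[1])\to G_\tau$ sends $v(f,\beta)$ to an arrow of the second summand with side $v$. So $j_*n$ and $j_*n'$ are represented by good strings. They have the same image in $G$ by naturality of $\kappa$, and hence are equal. Applying the retraction of $j$ gives $n=n'$.

If the common side is $u$, the same argument applies with $D\vee[1]$ in place of $[1]\vee D$.
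\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Every biclosed monoidal structure on $\twocat$ is isomorphic to $\otimes_\tau$ for some type $\tau$. Isomorphisms of monoidal structures $\otimes_\tau\cong\otimes_{\tau'}$ correspond bijectively to isomorphisms of types $\tau\cong\tau'$. Thus, up to isomorphism, the biclosed monoidal structures on $\twocat$ are exactly
\begin{itemize}
\item[(a)] the products of type $(H_E,\emptyset)$, one for each isomorphism class of E-systems;
\item[(b)] the lax, oplax and pseudo Gray tensor products; and
\item[(c)] the four products of type $(1,S)$, for $S\subseteq\{1,2\}$.
\end{itemize}
\end{thm}

\begin{proof}
These structures exist by Proposition~\ref{prop:monoidal}. Given $\otimes$, Propositions~\ref{prop:type} and~\ref{prop:kappa} provide a type $\tau$ and a natural isomorphism $\otimes_\tau\cong\otimes$.

Any such natural isomorphism is monoidal. It respects the unit constraints because these are unique. Both associativity isomorphisms commute with faces, so the two composites in the associativity axiom agree on the faces of $(A\otimes_\tau B)\otimes_\tau C$. They are then equal by Lemma~\ref{lem:triple}.

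A natural isomorphism $\otimes_\tau\cong\otimes_{\tau'}$ respects $P$ and the 2-functors $f\otimes g$, so it is determined by its effect on $T(1,1)$. That effect is an isomorphism of intervals, and freeness of each variable is preserved. By Example~\ref{ex:Ttau} we obtain an isomorphism of types. Conversely, each isomorphism of types induces a natural isomorphism, directly from Definition~\ref{def:map}. The final list now follows from Theorem~\ref{thm:intervals}.
\end{proof}

\begin{cor}\label{cor:fact}
For a biclosed monoidal structure on $\twocat$, consider the factorisation $A\star B\xrightarrow{P}A\otimes B\xrightarrow{Q}A\times B$.
\begin{enumerate}
\item The map $P$ is an isomorphism on underlying categories for all $A,B$ just when $\otimes$ is not one of the four structures of kind \textup{(c)}.
\item The map $Q$ is locally full and faithful for all $A,B$ just when $\otimes$ is the cartesian product or the pseudo Gray tensor product.
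\end{enumerate}
\end{cor}

\begin{proof}
In kinds (a) and (b) we obtain $A\otimes B$ from $A\star B$ by adjoining 2-cells and equations between 2-cells, which leaves the underlying category unchanged. In kind (c), $P$ identifies $u$ with $v$.

If $Q$ is locally full and faithful at $([1],[1])$ then $H$ is $1$ or the free isomorphism. If it is so at $(D,[1])$ and $([1],D)$ then neither variable is free. Only the two stated types remain. The converse is trivial for $\times$, and for the pseudo Gray tensor product it is part of the main theorem of \cite{BGfact}.
\end{proof}

\begin{cor}\label{cor:braid}
Braidings on $\otimes_\tau$ correspond bijectively to isomorphisms $\tau\cong\tau^{\rev}$. In kind \textup{(a)} these are the automorphisms of $(E,\mathcal R)$ which exchange $E^+$ and $E^-$, and the symmetries are the involutions among them. In kinds \textup{(b)} and \textup{(c)} only the pseudo Gray tensor product and the types $(1,\emptyset)$ and $(1,\{1,2\})$ admit a braiding, and it is unique and symmetric. In particular $\twocat$ has a proper class of pairwise non-isomorphic closed symmetric monoidal structures.
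\end{cor}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, natural isomorphisms $A\otimes_\tau B\cong B\otimes_\tau A$ correspond to isomorphisms $\tau\cong\tau^{\rev}$, compatibly with composition. Any such natural isomorphism is the identity when $A$ or $B$ is $1$. So both hexagon axioms hold whenever one variable is $1$, and hence in general by Lemma~\ref{lem:triple}. For the last claim take $\mathcal R=\emptyset$, and let $E^+$ and $E^-$ be copies of an arbitrary set.
\end{proof}

In Lack's model structure on $\twocat$ \cite{Lack02,Lack04}, the weak equivalences are the biequivalences, and a 2-category is cofibrant just when its underlying category is free on a graph.

\begin{cor}\label{cor:model}
A biclosed monoidal structure makes Lack's model structure into a monoidal model category just when it is the lax, oplax or pseudo Gray tensor product. The pseudo Gray tensor product is the only one of these that is symmetric.
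\end{cor}

\begin{proof}
The pseudo Gray tensor product gives a monoidal model category by \cite[Theorem 7.5]{Lack02}. The lax one does so by the case $m=n=2$ of the theorem of Ara and Lucas on strict $(m,n)$-categories \cite[Section 6]{AL}, and the oplax one then does by reversal.

In any monoidal model structure, $[1]\otimes-$ preserves cofibrant objects and weak equivalences between them. In kind (c), $[1]\otimes[1]$ is the commutative square, which is not cofibrant.

In kind (a) with $E$ non-empty, let $J$ be the free isomorphism. Then $\Sigma J\to[1]$ is a biequivalence between cofibrant objects, so $T(1,J)\to H$ would have to be faithful. But $T(1,J)$ consists of two copies of $H$ with invertible arrows $\beta^u$ and $\beta^v$ freely adjoined. For $z:\varepsilon\to\delta$ in $E$, the parallel arrows $z\beta^\varepsilon$ and $\beta^\delta z$ have the same image in $H$. They are distinct, as is shown by the functor to $\mathbb Z/2$ which is non-trivial only on the generator $\beta^u$.

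The funny tensor product remains. Let $W$ have two objects, underlying category free on one arrow in each direction between them, and a unique 2-cell between any two parallel 1-cells. Then $W\to1$ is a biequivalence between cofibrant objects. Collapsing the two copies of $W$ gives a 2-functor from $[1]\star W$ to $\Sigma\{0,1\}$, where $\{0,1\}$ is discrete, which separates the two copies of the arrow of $[1]$. For an object $w$ it is surjective on the hom-category from $(0,w)$ to $(1,w)$. That hom-category is thus disconnected, and $[1]\star W\to[1]$ is not a biequivalence.

The final assertion follows from Corollary~\ref{cor:braid}.
\end{proof}

\begin{rem}
The preprint \cite{Taylor} introduces a flexible tensor product $\boxtimes$ on $\twocat$, in which a diagonal 1-cell is adjoined for each pair of non-identity 1-cells, and states that it is closed. It does not appear in our list, and Lemma~\ref{lem:generation} shows that it cannot be closed. One can also see this directly. There are six 1-cells from $(0,0)$ to $(1,2)$ in $[1]\boxtimes[2]$, but only five in the pushout of two copies of $[1]\boxtimes[1]$, so $[1]\boxtimes-$ does not preserve pushouts.
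\end{rem}

\end{document}
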